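\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathtt{MM}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\GN}{Gr^{\mathrm{TNN}}}
\newcommand{\GP}{Gr^{\mathrm{TP}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}

\title{Positroid cells as real components of Jacobians: a classification of the spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the real singular curves for which the KP-II soliton data identify a real component of the Jacobian with a positroid cell. Up to inessential modifications, they are exactly the maximal Mumford ($\MM$) curves dual to reduced plabic graphs. On each such $\MM$-curve the whole cell is parametrized by Dubrovin--Natanzon Cartier divisors. Abenda and Grinevich proved the latter statement for the Le-graphs of totally positive Schubert cells.
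\end{abstract}

\textbf{Keywords:} Cartier divisors, Generalized Jacobians, Maximal Mumford curves, Positroid cells, Reduced plabic graphs, KP-II solitons.

\tableofcontents

\section{Introduction}

The real regular multiline solitons of the Kadomtsev--Petviashvili-II (KP-II) equation have two descriptions. In the Wronskian description they correspond to points of the totally non-negative Grassmannian $\GN(k,n)$ \cite{Mal,KW}. Postnikov \cite{Po} divided this space into positroid cells and parametrized each cell by weights on a reduced plabic graph. In the spectral description, solitons are limits of finite-gap solutions. These are real and regular when the curve is an $\mathtt M$-curve and the divisor has one point on each finite oval \cite{DN}.

Abenda and Grinevich connected the two descriptions. In \cite{AG3,AG4} they attached an $\MM$-curve to a plabic graph and, for a generic normalization time, a Dubrovin--Natanzon (DN) divisor to a point of the cell. In \cite{AG} they obtained a global statement: for the Le-graph of a totally positive Schubert cell, the DN Cartier divisors are in bijection with the cell, which is therefore a real component of the Jacobian.

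In this paper we find the exact range of this phenomenon. It occurs for every irreducible positroid cell and every reduced plabic graph representing it, and essentially for no other curve. The converse is the main part of the paper. Apart from the rational component carrying the phases, it allows components of any genus, arbitrary reduced singularities, any real structure and any non-negative multidegree. The dual graph need not be planar, and the map from the Jacobian need not be birational. We proceed as follows.
\begin{enumerate}
\item Counting zeros on ovals, we show that on the curve of a reduced plabic graph each line bundle of DN type has exactly one DN Cartier divisor.
\item Conversely, if a real component of the Jacobian is a cell, we show that all components of the curve are rational and all singularities are ordinary multiple points.
\item A degree argument lets us deform the data on the components freely. Suitable degenerations then show that the orientations attached to the cyclically consecutive minors are acyclic.
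\item From acyclicity we deduce that each component is black or white, and that the graph is planar and reduced.
\end{enumerate}

Several ingredients come from earlier work. The count in the first step develops the counting argument of \cite{AG}. Linear relations on graphs are used as in \cite{Lam,AG4,Ab}. In the planar case, general multidegrees lead to Postnikov's Grassmannian graphs \cite{Po2}. Line bundles on nodal curves were related to on-shell diagrams by Tevelev \cite{Te}. Boundary measurement maps of non-planar graphs, which can be many-to-one, are studied in \cite{LPST}. Our degenerations are of the kind underlying Stiefel tropical linear spaces \cite{FR}. The last step uses Seymour's form \cite{Se} of a theorem of Thomassen \cite{Th}. We treat open cells only; the compactification problem raised in \cite{AG} is not addressed here.

\section{KP-II solitons, totally non-negative Grassmannians and real curves}

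\subsection{Multiline solitons}

Fix $0<k<n$ and phases $\kappa_1<\dots<\kappa_n$, and put $\theta(\zeta)=\zeta x+\zeta^2y+\zeta^3t$. A point $A\in Gr(k,n)$ defines the functions $f_i=\sum_jA_{ij}e^{\theta(\kappa_j)}$ and the KP-II solution $2\partial_x^2\log\mathrm{Wr}(f_1,\dots,f_k)$. Its wave function $\psi$ is $e^{\theta(\zeta)}$ times a monic polynomial of degree $k$ in $\zeta$, determined by
\begin{equation}\label{eq:darboux}
\sum_jA_{ij}\psi(\kappa_j)=0,\qquad i=1,\dots,k.
\end{equation}
We write $\Delta_I$ for Pl\"ucker coordinates and $\GP(k,n)$ for the totally positive Grassmannian. The known facts about total positivity that we need are listed as (A1)--(A5) in the Appendix.

\subsection{Spectral curves and soliton data}

\begin{definition}
A \textbf{spectral curve} is a connected reduced projective real curve $\Gamma=\Gamma_0\cup\Gamma'$. Here $\Gamma_0=\mathbb{CP}^1$ has a real coordinate $\zeta$ and the marked point $P_0=\infty$, and it meets the union $\Gamma'$ of the other components exactly in nodes at $\kappa_1,\dots,\kappa_n$. We exclude tails: no subcurve meets the rest of $\Gamma$ in a single reduced point.
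\end{definition}

Let $g$ be the arithmetic genus. We fix a multidegree $d=(d_v)$ with $d_v\ge0$, $d_0=k$ and $\sum d_v=g$, and denote by $\Jac^d(\Gamma)$ the variety of line bundles of multidegree $d$. A \textbf{real component} is a connected component of its set of real points.

For $L\in\Jac^d(\Gamma)$, the sections over $\Gamma_0$ are the polynomials of degree at most $k$. Evaluation at the nodes $\kappa_j$ gives a map $H^0(\Gamma',L)\to\CC^n$, and $\chi(L|_{\Gamma'})=n-k$.

\begin{definition}
The bundle $L$ is \textbf{admissible} if $H^1(\Gamma',L)=0$ and the evaluation map is injective. Its \textbf{soliton datum} $A(L)\in Gr(k,n)$ is then the annihilator of the image. A real component \textbf{is the positroid cell} $S$ if its points are admissible and $A$ maps it bijectively onto $S$.
\end{definition}

Thus (\ref{eq:darboux}) says that $\psi$ extends from $\Gamma_0$ to a section of $L$ over $\Gamma'$. This is the reconstruction of soliton data used in \cite{AG}, with normalization time zero. Another time multiplies the columns of $A$ by positive constants and affects none of our statements.

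An \emph{ordinary $m$-fold point} is a singularity modelled on the $m$ coordinate axes of $\CC^m$. It can be replaced by a copy of $\mathbb{CP}^1$ of degree $0$ meeting the $m$ branches in nodes. This changes neither the Jacobian nor the spaces of sections. If all singularities are of this type, we make the replacement at each of them, except at nodes between distinct components. We call the result the \textbf{nodal model}.

\section{Line bundles and Dubrovin--Natanzon divisors on Mumford curves}

\subsection{The dual graph}

A \textbf{real Mumford curve} is a nodal spectral curve whose components $\Gamma_v$ are copies of $\mathbb{CP}^1$ with real coordinates and whose nodes are real. Its dual graph $G$ has the vertex $0$, a number $N$ of internal vertices, and edge set $E$, with $g=|E|-N$. There are no loops, and every edge lies on a cycle. The edges $e_1,\dots,e_n$ at $0$ are the \emph{legs}; the others are \emph{internal}. The set $E_v$ of edges at $v$ is cyclically ordered by the coordinates $z_{v,e}\in\RR$ of the nodes. For internal $v$ put
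$$m_v=|E_v|,\qquad h_v=m_v-1-d_v.$$
We call $v$ \textbf{white} if $h_v=1$ and \textbf{black} if $h_v=m_v-1$, that is, $d_v=0$. If all internal vertices are coloured, the \textbf{contracted graph} $\overline G$ is obtained by erasing the bivalent internal vertices and then contracting edges between distinct vertices of the same colour. When we view a graph in the disk, the vertex $0$ is the boundary circle and the legs appear in their given order.

An orientation $O$ is \textbf{perfect} if at each internal $v$ the set $O_v$ of incoming edges has $h_v$ elements. Then $d_v+1$ edges leave $v$, so $k$ legs leave $0$. Their labels form the source set $I(O)$.

\subsection{Pl\"ucker coordinates of the soliton data}

A real line bundle is given by non-zero real constants $c_{v,e}$, with $c_{0,e}=1$. Its sections are the collections of polynomials $p_v$ with $\deg p_v\le d_v$ and
\begin{equation}\label{eq:glue}
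c_{v,e}\,p_v(z_{v,e})+c_{u,e}\,p_u(z_{u,e})=0\qquad\text{for each edge }e=uv.
\end{equation}
If some $h_v$ is negative, no bundle is admissible, so we assume $h_v\ge 0$. For internal $v$ define
$$V_v=\Big\{\eta\in\RR^{E_v}:\ \sum_e\eta_e\,c_{v,e}\,p(z_{v,e})=0\ \text{ whenever }\deg p\le d_v\Big\}.$$
This is the kernel of a rescaled Vandermonde matrix. Hence it arises from a point of $\GP(h_v,m_v)$ by changing the signs of some coordinates. Let $\mathcal V_v$ be the image of the whole of $\GP(h_v,m_v)$ under these sign changes, and let $\mathcal V=\prod\mathcal V_v$. For any $V\in\mathcal V$, let $A(V)$ be the projection to the legs of
\begin{equation}\label{eq:system}
\{\xi\in\RR^E:\ \xi|_{E_v}\in V_v\text{ for all internal }v\}.
\end{equation}

\begin{lemma}\label{lem:plucker}
With suitable signs depending only on $O$, the numbers
\begin{equation}\label{eq:plucker}
\Delta_I=\sum_{I(O)=I}\pm\prod_v\Delta_{O_v}(V_v)
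\end{equation}
are the Pl\"ucker coordinates of $A(V)$, unless they all vanish. If $V$ comes from $L$, then $L$ is admissible exactly when they do not all vanish, and in that case $A(L)=A(V)$. Moreover, $L$ has a non-zero section vanishing at $P_0$ if and only if
\begin{equation}\label{eq:theta}
\sum_I\Delta_I\prod_{i<j,\ i,j\in I}(\kappa_j-\kappa_i)=0.
\end{equation}
\end{lemma}

\begin{proof}
The space (\ref{eq:system}) is the kernel of a matrix $K$ with $|E|-k$ rows, in blocks of $d_v+1$. Take for $\Delta_I$ the signed minor of $K$ obtained by deleting the legs in $I$. Laplace expansion along the blocks assigns each remaining edge to one of its internal ends. Declaring this end to be its tail gives (\ref{eq:plucker}).

If $V$ comes from $L$, the transpose of $K$ is the matrix of (\ref{eq:glue}) in the unknowns $p_v$, $v\ne0$. So evaluation is injective exactly when $K$ has full rank, and $H^1(\Gamma',L)=0$ exactly when $\ker K$ projects injectively to the legs. The elements of $\ker K$ give the relations among the values $p_0(\kappa_j)$. For the last assertion, append to $K$ the rows $(\kappa_j^i)_j$, $0\le i<k$, and expand the determinant along them.
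\end{proof}

Choose an internal end of each edge, and let $x\in\RR_{>0}^E$ act on $\mathcal V$ by rescaling the coordinate $e$ at that end by $x_e$. The summand of $O$ in (\ref{eq:plucker}) is multiplied by $x^O$, the product of $x_e$ over the edges pointing to their chosen ends. The point $A(xV)$ depends only on the class of $x$ in $\TT=H^1(G,\RR_{>0})\cong\RR^g$. This group acts simply transitively on each real component of $\Jac^d(\Gamma)$.

\begin{lemma}\label{lem:basic}
Attach a non-zero real number $w_O$ to each perfect orientation.
\begin{enumerate}
\item If a sum of some of the terms $w_Ox^O$ has no zero in $\RR_{>0}^E$, these terms have the same sign.
\item Suppose that the map $x\mapsto[\sum_{I(O)=I}w_Ox^O]_I$ to projective space is defined and injective on a non-empty open subset of $\TT$. Then every edge takes both directions, and every perfect orientation of $G$ is strongly connected.
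\end{enumerate}
\end{lemma}

\begin{proof}
The monomials $x^O$ are distinct and squarefree, so each dominates the others somewhere. This proves the first claim. If $e$ had a fixed direction, the map would be constant along the subgroup of $\TT$ given by $x_e$. This subgroup is non-trivial because $e$ lies on a cycle. Finally, two perfect orientations differ on a union of directed cycles, so every edge lies on a directed cycle.
\end{proof}

\subsection{Dubrovin--Natanzon Cartier divisors}

A real Mumford curve is an \textbf{$\MM$-curve} if $G$ is embedded in the disk compatibly with the cyclic orders. Each of the $g+1$ faces then determines an oval made of real arcs. The oval through $P_0$ is \emph{infinite} and the others are \emph{finite}. The finite faces form a basis of $H_1(G)$. So the real bundles that are non-orientable over every finite oval form one real component, which we denote by $J_{DN}$.

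When discussing divisors we assume that the vertices with $d_v=0$ span no cycle. As in \cite{AG}, we contract their components to ordinary multiple points. We denote the resulting curve by $\widehat\Gamma$.

\begin{definition}
A \textbf{DN Cartier divisor} is an effective real Cartier divisor $\mathcal D$ on $\widehat\Gamma$, of multidegree $d$, such that $\mathcal O(\mathcal D)\in J_{DN}$. These divisors \textbf{parametrize} $S$ if $\mathcal D\mapsto A(\mathcal O(\mathcal D))$ is everywhere defined and is a bijection onto $S$.
\end{definition}

The condition $\mathcal O(\mathcal D)\in J_{DN}$ means that the canonical section changes sign an odd number of times along each finite oval. For Le-graphs this is the definition given in \cite{AG}.

\section{Main results}

We begin with the extension of the theorem of \cite{AG}. It covers every irreducible positroid cell, and it allows white vertices of any valency.

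\begin{theorem}\label{thm:1}
Let $\Gamma$ be an $\MM$-curve whose dual graph, coloured by $d$, is a reduced plabic graph for the positroid cell $S$. Then:
\begin{enumerate}
\item Each $L\in J_{DN}$ has a unique non-zero section up to a factor. This section does not vanish identically on any component of $\widehat\Gamma$.
\item The maps $\mathcal D\mapsto\mathcal O(\mathcal D)$ and $L\mapsto A(L)$ are bijections
$$\{\text{DN Cartier divisors}\}\longrightarrow J_{DN}\longrightarrow S.$$
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:1} is proved in Section~\ref{sec:5}. For a general $\MM$-curve, equality of genus and dimension is not enough.

\begin{example}
Attach one rational component at $\kappa_1,\kappa_2$ and another at $\kappa_3,\kappa_4$. Let them meet twice so as to form an $\MM$-curve, and take $d=(2,1,1)$. Then $g=4=\dim\GP(2,4)$. By (\ref{eq:plucker}) and Lemma~\ref{lem:count} below, on $J_{DN}$ we have
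$$\frac{\Delta_{12}\Delta_{34}}{\Delta_{14}\Delta_{23}}=\frac{X}{(\alpha+\beta X)(\gamma+\delta X)},$$
where $X>0$ is the weight of the inner face and $\alpha,\beta,\gamma,\delta$ are positive constants. This ratio is bounded on $J_{DN}$, but not on $\GP(2,4)$.
\end{example}

\begin{theorem}\label{thm:2}
Let $\Gamma$ be any spectral curve, and suppose that a real component of $\Jac^d(\Gamma)$ is the positroid cell $S$. Then:
\begin{enumerate}
\item All singularities of $\Gamma$ are ordinary multiple points, and its nodal model is a real Mumford curve.
\item Every internal vertex of the dual graph $G$ of the nodal model is black or white.
\item $\overline G$ can be drawn in the disk as a reduced plabic graph for $S$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:2} is proved in Section~\ref{sec:6}. Together the two theorems give our main result.

\begin{theorem}\label{thm:3}
\begin{enumerate}
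\item For any spectral curve, some real component of $\Jac^d(\Gamma)$ is the positroid cell $S$ if and only if conditions 1--3 of Theorem~\ref{thm:2} hold.
\item The DN Cartier divisors on an $\MM$-curve parametrize $S$ if and only if its dual graph is a reduced plabic graph for $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first statement it remains to prove sufficiency. As $L$ varies, $V_v$ runs through all lines (for white $v$) or all hyperplanes (for black $v$) with non-zero Pl\"ucker coordinates, whatever the positions of the nodes. Eliminating $\xi_e$ on an edge between vertices of the same colour gives again such a line or hyperplane, and a bivalent vertex has both colours. Hence the real Jacobian, together with the map $A$, depends only on $\overline G$ up to isomorphism. Now apply Theorem~\ref{thm:1} to an $\MM$-curve with this contracted graph.

In the second statement it remains to prove necessity. Let $U\subset J_{DN}$ be the set of classes of DN Cartier divisors. Injectivity forces $h^0=1$ on $U$, since a small real perturbation of the section defines another DN Cartier divisor. The system (\ref{eq:glue}) has $|E|$ equations and $|E|+1$ unknowns, so the section is given by its maximal minors. Thus $U$ is the complement of a proper algebraic subset, and is open and dense. By Lemmas~\ref{lem:basic} and \ref{lem:count}, $A$ is defined on all of $J_{DN}$ and takes values in $S$. By invariance of domain, $A|_U$ is a homeomorphism onto $S$. The continuous map $(A|_U)^{-1}\circ A$ is the identity on $U$, hence everywhere. So $U=J_{DN}$. By Theorem~\ref{thm:2} all internal vertices are coloured. Since $g=\dim S$, the graph is reduced by (A2).
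\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:5}

We compare the degree of $L$ with the number of zeros forced by the ovals. For a connected induced subgraph $Y$, let $d(Y)=\sum_{v\in Y}d_v$, let $b(Y)$ be its number of independent cycles, and let $o(Y)$ be the number of edges leaving it in a perfect orientation. Summing out-degrees gives
\begin{equation}\label{eq:euler}
d(Y)-b(Y)=\begin{cases}o(Y)-1,&0\notin Y,\\ o(Y),&0\in Y.\end{cases}
\end{equation}

\begin{lemma}\label{lem:count}
Let $\Gamma$ be an $\MM$-curve with a strongly connected perfect orientation. Let $\sigma\neq0$ be a real section of $L\in J_{DN}$, and let $Y_1,\dots,Y_p$ be the connected components of the subgraph induced by the vertices with $\sigma|_{\Gamma_v}\equiv0$. Then $\sigma(P_0)\ne0$, and $o(Y_i)=1$ for all $i$. Moreover, on $J_{DN}$ all summands of (\ref{eq:plucker}), for all $I$, have the same sign.
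\end{lemma}

\begin{proof}
A \emph{piece} is either some $Y_i$, with the edges joining it to the rest of $G$ regarded as loose ends, or any other edge at whose node $\sigma$ vanishes, with two loose ends. Consider a piece with $b$ independent cycles and $\delta\ge1$ loose ends. A thin neighbourhood of it has $b+1$ boundary circles, which the loose ends cut into at most $b+\delta$ parts. So the piece touches at most $b+\delta$ faces.

Put $\epsilon=1$ if $\sigma$ vanishes somewhere on the infinite oval, and $\epsilon=0$ otherwise. By non-orientability, $\sigma$ has zeros on $g+\epsilon$ ovals. We count zeros on the components where $\sigma\not\equiv0$. Each loose end gives one at a node. Each of the $g+\epsilon$ ovals that touches no piece gives one at a smooth point. Summing over the pieces,
$$g-\sum_id(Y_i)\ \ge\ \sum\delta+g+\epsilon-\sum(b+\delta).$$
Hence $\epsilon+\sum_i\big(d(Y_i)-b(Y_i)\big)\le0$. Strong connectivity gives $o(Y_i)\ge1$, so (\ref{eq:euler}) forces $\epsilon=0$ and $o(Y_i)=1$.

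In particular the left side of (\ref{eq:theta}) has no zero on $J_{DN}$. Lemma~\ref{lem:basic} now gives the assertion on signs.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:1}.} By (A2) and Lemma~\ref{lem:basic}, every edge takes both directions and perfect orientations are strongly connected. By (\ref{eq:euler}), the vertices with $d_v=0$ span no cycle. Lemma~\ref{lem:count} shows that evaluation at $P_0$ is injective on $H^0(\Gamma,L)$. As $\chi(L)=1$, we get $h^0(L)=1$.

At a coloured vertex, $\Delta_{O_v}(V_v)$ is a constant attached to the unique incoming or unique outgoing edge. Since the summands of (\ref{eq:plucker}) have the same sign, they equal $y^O$ up to a common factor, for some $y\in\RR^E_{>0}$. So $A:J_{DN}\to S$ is a translate of the map in (A2), and is bijective.

Let $Y$ be one of the subgraphs $Y_i$. In each perfect orientation exactly one edge $e$ leaves $Y$. Summing the weights of the compatible orientations inside $Y$ gives a positive factor, which can be absorbed into $x_e$. Therefore the map in (A2) factors through the same map for the graph in which $Y$ is contracted to a black vertex. This gives $g=\dim S\le g-b(Y)$. Hence $b(Y)=0$, and $d(Y)=0$ by (\ref{eq:euler}). All components in $Y$ are thus contracted in $\widehat\Gamma$. So the section defines a Cartier divisor, and it is the only effective one in the class $L$. \qed

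\section{Proof of Theorem~\ref{thm:2}}\label{sec:6}

Let $J$ be the given real component. The map $A:J\to S$ is an analytic bijection of manifolds. So $g=\dim S$, and $A$ is a homeomorphism by invariance of domain.

\subsection{Reduction to Mumford curves and to the top cell}

\begin{lemma}
The first assertion of Theorem~\ref{thm:2} holds.
\end{lemma}

\begin{proof}
Suppose that $P$ is a singular point which is not an ordinary multiple point. Let $\mathfrak m$ be its maximal ideal, and let $\mathfrak n$ be the ideal of functions on the normalization vanishing at all points over $P$. Then $\mathfrak n\ne\mathfrak m$. Take the largest $j$ with $\mathfrak n^j\not\subset\mathfrak m$, and choose $f\in\mathfrak n^j\setminus\mathfrak m$, so that $f\mathfrak n\subset\mathfrak m$. If $P$ is real, take $f$ real and $\varepsilon\in\RR$. Otherwise take $\varepsilon\in\CC$, and accompany each modification at $P$ by the conjugate one at $\bar P$.

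Fix $L\in J$. Define $L_\varepsilon\subset L^+$ by replacing the stalk $L_P$ with $(1+\varepsilon f)L_P$ and $L_P+fL_P$ respectively. The line bundles $L_\varepsilon$ lie in $J$. They are distinct, because an isomorphism between two of them is a unit on the seminormalization of $\Gamma$, hence a constant.

Let $W$ be the space of real sections of $L^+$ over $\Gamma'$. Modulo $\mathfrak m$, an element of $W$ has the form $\alpha+\beta f$ at $P$. It is a section of $L_\varepsilon$ exactly when $\beta=\varepsilon\alpha$. The points $A(L_\varepsilon)$ are distinct. Therefore $\alpha\not\equiv0$ on $W$, and the image of $W$ in $\RR^n$ has dimension greater than $n-k$. The vectors with $\alpha\ne0$ are dense in $W$, and each is mapped into some $A(L_\varepsilon)^\perp$. So the whole image satisfies the closed condition (A5). But the image projects onto some $n-k+1$ coordinates, whose signs can be chosen to violate (A5). This is a contradiction.

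We may now pass to the nodal model. Its Jacobian is an extension of an abelian variety by the torus $H^1(G,\CC^*)$. Since $J$ is contractible, the abelian variety is trivial and the torus is split over $\RR$. Thus all components are rational, and conjugation acts trivially on $H_1(G,\ZZ)$. It preserves every oriented simple cycle, and fixes the cycle pointwise if it fixes one of its vertices. It fixes the vertex $0$, and each edge lies on a cycle. So it fixes all vertices and edges, as required.
\end{proof}

From now on we use only the graph, the set $\mathcal V$, and the fact that $x\mapsto A(xV^0)$ is a bijection $\TT\to S$ for one $V^0\in\mathcal V$.

If $S\ne\GP(k,n)$, choose $i$ as in (A3). Put a white vertex on leg $i$ and a black vertex on leg $i+1$, and join them by a new edge, called a bridge. With suitable signs, this realizes the operation in (A3) and replaces $\TT$ by $\TT\times\RR_{>0}$. So bijectivity is preserved. Repeating the step, \emph{we assume that $S=\GP(k,n)$}. We remove the bridges at the end. Put $l=n-k$, so that $g=kl$. By (A1), the legs may be relabelled cyclically.

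\begin{lemma}\label{lem:degree}
For every $V\in\mathcal V$, all summands of (\ref{eq:plucker}) have the same sign, and $x\mapsto A(xV)$ maps $\TT$ onto $\GP(k,n)$.
\end{lemma}

\begin{proof}
The sign assertion holds for $V^0$ by Lemma~\ref{lem:basic}, and the signs are constant on $\mathcal V$. Join $V^0$ to $V$ by a path in $\mathcal V$. Along it each summand, and hence each $\Delta_I$, changes by a factor bounded above and below independently of $x$. A subset of $\GP(k,n)$ is relatively compact exactly when all ratios of Pl\"ucker coordinates are bounded on it. So the path gives a proper homotopy. The map for $V$ therefore has degree $\pm1$ and is surjective.
\end{proof}

\subsection{Flows and their signs}

Fix a perfect orientation $O$ with $I(O)=\{1,\dots,k\}$. Denote the sources by $s_i=e_i$ and the sinks by $t_j=e_{n+1-j}$. By Lemma~\ref{lem:basic}, each internal vertex has both incoming and outgoing edges.

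A \textbf{turn} at an internal vertex $v$ is a pair $(a,b)$ consisting of an incoming and an outgoing edge. We place $E_v$ on a circle and draw turns as chords. Two turns \emph{cross} if their chords meet in the interior. The system (\ref{eq:system}) takes the form
\begin{equation}\label{eq:M}
\xi_b=\sum_aM(a,b)\,\xi_a,
\end{equation}
and the signs of the numbers $M(a,b)$ do not depend on $V\in\mathcal V$. We multiply $M(s_i,\cdot)$ by $(-1)^{k-i}$. Then the ratios $\Delta_I/\Delta_{\{1,\dots,k\}}$ are the minors of the $k\times l$ matrix $B$ expressing the sink values through the source values.

The \textbf{turn digraph} has the edges of $G$ as nodes and the turns as arcs. A \textbf{flow} $F$ is a possibly empty collection of disjoint cycles and source-to-sink paths in this digraph. Its weight is
$$w(F)=(-1)^{\#\text{cycles}}\ \mathrm{sgn}(F)\prod_{(a,b)\in F}M(a,b),$$
where $\mathrm{sgn}(F)$ is the sign of the bijection between the sources and sinks used by $F$. Reversing the edges of $F$ gives a perfect orientation $O_F$.

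Expand the minors of the system (\ref{eq:M}) as sums over permutations. This shows that the summand of $O'$ in (\ref{eq:plucker}), divided by that of $O$, is $\sum_{O_F=O'}w(F)$. This sum is, up to sign, a product of one minor of $M$ for each vertex, and a flow selects one term in each minor. By (A4) and Lemma~\ref{lem:degree}:
\begin{equation}\label{eq:positive}
\text{a flow in which no two turns cross has positive weight.}
\end{equation}
So, in the absence of crossings, the product of the $M(a,b)$ is positive along a path and negative along a cycle. For distinct $a,a',b,b'$ at one vertex, (A4) also gives
\begin{equation}\label{eq:four}
M(a,b)M(a,b')M(a',b)M(a',b')<0\iff \{a,a'\}\text{ and }\{b,b'\}\text{ interlace}.
\end{equation}
A \emph{sign gauge} replaces $\xi_e$ by $-\xi_e$ on some internal edges. It preserves the weights of flows and the rule (\ref{eq:four}).

\subsection{Resolution of the vertices into trees}

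The following lemma is the central step.

\begin{lemma}\label{lem:trees}
At each internal vertex prescribe a set $\Pi_v$ of pairwise disjoint turns, each joining two neighbours on the circle. Then there are non-crossing sets of turns $T_v\supset\Pi_v$, each a spanning tree on $E_v$, whose union $H$ has the following properties.
\begin{enumerate}
\item For each $k$-subset $I$, the digraph $H$ contains a flow $F$ with $I(O_F)=I$.
\item $H$ is acyclic and, after a sign gauge, $M>0$ on all its arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a degeneration.} We assign costs $\lambda(a,b)$ to the turns so that, for $a\ne a'$ and $b\ne b'$,
\begin{equation}\label{eq:cost}
\lambda(a,b)+\lambda(a',b')>\lambda(a,b')+\lambda(a',b)
\end{equation}
whenever $(a,b)$ crosses $(a',b')$, and whenever $(a,b')\in\Pi_v$. By the triangle inequality, the Euclidean lengths of the chords have this property if the two ends of each turn in $\Pi_v$ are placed close enough together. Perturb the costs to make them linearly independent over $\mathbb Q$.

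Give $M(a,b)$ its prescribed sign and the absolute value $q^{\lambda(a,b)}$. As $q\to0^+$, each minor at a vertex is dominated by its cheapest term, which has no crossings by (\ref{eq:cost}). By (A4), we obtain a point $V(q)\in\mathcal V$ for small $q$.

Let $R$ be a large number, depending only on $G$, and set
$$B^*_{ij}=\exp\big(-R^{\nu(i,j)}\big),\qquad \nu(i,j)=(k-i)l+j.$$
If $i<i'$ and $j<j'$, then $B^*_{ij}B^*_{i'j'}/(B^*_{ij'}B^*_{i'j})\to\infty$ as $R\to\infty$. So the diagonal term dominates each minor, and $B^*$ is totally positive. By Lemma~\ref{lem:degree} there is $x(q)$ such that $x(q)V(q)$ has boundary matrix $B^*$. For these data, $|w(F)|$ is $q^{\lambda(F)}$ times a product of positive factors attached to the edges of $F$, where $\lambda(F)$ is the total cost.

Let $\mu=\max_F|w(F)|$. Pass to a sequence $q\to0$ along which all ratios $|w(F)|/\mu$ converge. Call $F$ \emph{dominant} if its limit is non-zero, and let $D_v$ be the set of turns at $v$ used by dominant flows.

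\emph{Step 2: the trees.} We claim that for $(a_1,b_1),\dots,(a_r,b_r)\in D_v$,
\begin{equation}\label{eq:monotone}
\sum_i\lambda(a_i,b_i)\le\sum_i\lambda(a_{i+1},b_i),\qquad a_{r+1}=a_1.
\end{equation}
Superpose $r$ dominant flows containing these turns, completing each by an arc $(e,e)$ for every internal edge that it avoids. Replace the turns $(a_i,b_i)$ by $(a_{i+1},b_i)$. The arcs form a bipartite multigraph between tails and heads, in which the internal edges of $G$ have degree $r$ on both sides and the legs have degree at most $r$. By K\"onig's edge-colouring theorem it splits into $r$ matchings, and each of them is a flow. If (\ref{eq:monotone}) failed, the product of the $r$ absolute weights would have been multiplied by a negative power of $q$. It would eventually exceed $\mu^r$, which is impossible.

By (\ref{eq:cost}) and (\ref{eq:monotone}), $D_v$ is non-crossing. So is $D_v\cup\Pi_v$, since chords between neighbours cross nothing. This set is also a forest. Indeed, the two alternating halves of a cycle in $D_v$ would have equal costs by (\ref{eq:monotone}), contrary to linear independence. If a cycle contained $(a,b')\in\Pi_v$, its two adjacent turns $(a,b)$ and $(a',b')$ would lie in $D_v$, and (\ref{eq:cost}) would contradict (\ref{eq:monotone}).

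If this forest is disconnected, one of the convex regions into which it cuts the disk touches two of its components. The boundary of this region contains both incoming and outgoing points, so it contains such a pair lying in different components. Add their chord and repeat. We obtain a non-crossing spanning tree $T_v$.

Let $\Delta_I$ be the sum of $w(F)$ over the flows with $I(O_F)=I$, and let $\Delta^H_I$ be the part coming from flows in $H$. These flows have positive weight by (\ref{eq:positive}), and they include all dominant flows. Hence $\Delta_I-\Delta_I^H=o(\mu)$ and $\sum_I\Delta_I^H\ge\mu$ for small $q$. The ratios of the $\Delta_I$ are fixed and positive, so $\Delta_I^H/\Delta_I\to1$. This proves the first assertion. Fix $q$ so small that the entries of the boundary matrix of $H$ are within a factor $2$ of those of $B^*$.

\emph{Step 3: a basis of positive paths.} Identify all legs of $H$ to one point and forget directions. The resulting graph is connected. It has $|E|-n+1$ nodes and $\sum(m_v-1)=2|E|-n-N$ arcs. Its cycle space over $\ZZ/2$ therefore has dimension $|E|-N=kl$.

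Suppose first that the empty flow is a largest term of $\Delta^H_{\{1,\dots,k\}}$. Give each arc the length $-\log|M(a,b)|$. Then no directed cycle has negative length. Let $\gamma_{ij}$ be a shortest path from $s_i$ to $t_j$, and let $\ell_{ij}$ be its length. The $(i,j)$ entry of the boundary matrix is a quotient of two sums of positive terms, whose largest terms are $e^{-\ell_{ij}}$ and $1$. Thus
$$|\ell_{ij}-R^{\nu(i,j)}|\le C,$$
where $C$ depends only on $G$.

For a node $e$ reachable from the sources, let $\rho(e)$ be its least distance from a source. Add $\rho(a)-\rho(b)$ to the length of each arc $(a,b)$ between such nodes. The new lengths are non-negative. Since $\rho(s_i)=0$ and $\rho(t_j)=\ell_{kj}$, the new length of $\gamma_{ij}$ is zero for $i=k$. For $i<k$ it lies between $\frac12R^{\nu(i,j)}$ and $2R^{\nu(i,j)}$.

Order the paths by $\nu$. Each of them contains an arc used by no earlier one. For $i=k$ take its last arc. For $i<k$ take its longest arc: its new length is at least $R^{\nu}/(2|E|)>2R^{\nu-1}$, which exceeds the total new length of any earlier path. So the $kl$ paths $\gamma_{ij}$ are independent over $\ZZ/2$ and form a basis of the cycle space.

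The product of the $M(a,b)$ is positive along each $\gamma_{ij}$, hence on the entire cycle space. Therefore a sign gauge makes all arcs positive. A directed cycle would have negative product, so there is none.

It remains to justify the supposition. A largest term of $\Delta^H_{\{1,\dots,k\}}$ pairs the equations (\ref{eq:M}) of the internal edges with their variables. Permute and rescale these equations so that this term becomes a diagonal of ones. We get a system of the same form on a digraph $H'$, again connected and with the same numbers of nodes and arcs. The terms of all the minors are multiplied by one constant, so the flows of $H'$ still have positive weights, and the boundary matrix is unchanged. The preceding argument applies to $H'$ and shows that it is acyclic. Hence $\Delta^H_{\{1,\dots,k\}}$ has just one term, which must be the empty flow.
\end{proof}

\subsection{Acyclicity and colours}

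An \textbf{in-block} or \textbf{out-block} at $v$ is a maximal run of consecutive incoming or outgoing edges. Let $r_v$ be the number of blocks of each kind. A \textbf{corner} is an arc of the circle between two neighbouring elements of $E_v$. Its \emph{length} is the length of the path in $T_v$ joining its ends. The corner and this path bound a convex region.

\begin{lemma}\label{lem:corners}
For the trees and the sign gauge of Lemma~\ref{lem:trees}:
\begin{enumerate}
\item The sign of $M(a,b)$, for any turn, depends only on the blocks of $a$ and $b$.
\item Of the $2r_v$ corners between blocks at $v$, exactly $r_v-1$ have length $3$, and the others have length $1$. The ends of a corner of length $3$ lie on a cycle of the turn digraph.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the path of a corner contains a segment $a\to b'\leftarrow a'\to b$. These four points are in cyclic order, so $M(a,b)<0$ by (\ref{eq:four}). The turn $(a,b)$ crosses no turn of $T_v$. We claim that $H$ contains a directed path from $b$ to $a$. Otherwise $H\cup\{(a,b)\}$ is acyclic. In $H$, each non-source has an incoming arc and each non-sink has an outgoing arc. So $(a,b)$ extends to a source-to-sink path without crossings and with negative weight, contrary to (\ref{eq:positive}).

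A segment of length $4$ would give two such turns $(a,b')$ and $(a',b)$ with $(a,b),(a',b')\in T_v$. The paths from $b$ to $a'$ and from $b'$ to $a$ would then close up to a cycle in $H$. Hence all corners have length at most $3$.

A corner inside a block has even length, so its length is $2$. Its ends have a common neighbour in $T_v$, and (\ref{eq:four}) shows that their rows, or columns, of $M$ have the same signs. This proves the first claim.

The lengths of all corners add up to $2(m_v-1)$. The odd lengths of the $2r_v$ corners between blocks thus add up to $4r_v-2$. Together with the first paragraph, this gives the second claim.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The orientation $O$ has no directed cycle avoiding the vertex $0$, and $r_v=1$ for all $v$. It is the only perfect orientation with its source set.
\end{lemma}

\begin{proof}
Let $Z$ be the set of edges lying on cycles of the turn digraph. Apply Lemma~\ref{lem:trees}, prescribing the turn from the last edge of each in-block to the first edge of the following out-block. These $r_v$ corners have length $1$. So all but one of the $r_v$ corners that follow out-blocks have length $3$. Consequently, \emph{at most one out-block at each vertex is disjoint from $Z$}.

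Suppose that $Z\neq\emptyset$. Each in-block meeting $Z$ has a neighbouring out-block meeting $Z$. If $r_v=1$, this holds because a cycle entering $v$ must leave it. If $r_v\ge2$, it holds because the in-block has two different neighbours. Choose one such neighbour for each of these in-blocks, and choose one edge of $Z$ in each out-block meeting $Z$.

Following these choices, we eventually run through a cycle $\gamma$ of the turn digraph that visits each block at most once. Its turns at any vertex join disjoint pairs of neighbouring blocks, so they do not cross. By (\ref{eq:positive}), the product of the $M(a,b)$ along $\gamma$ is negative.

Apply Lemma~\ref{lem:trees} a second time. For each turn of $\gamma$, prescribe a turn between neighbouring edges of the same two blocks. In the new sign gauge the prescribed turns are positive. By Lemma~\ref{lem:corners}, so are all turns of $\gamma$. But the product along a cycle does not depend on the gauge, a contradiction.

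Hence $Z=\emptyset$, and the first paragraph gives $r_v=1$. Another orientation with the same source set would differ from $O$ on internal directed cycles, so $O$ is unique.
\end{proof}

\begin{lemma}\label{lem:colours}
Every internal vertex is black or white.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:acyclic} and cyclic symmetry, for each $c\in\ZZ/n$ there is a unique perfect orientation $O^c$ with source set $\{c,\dots,c+k-1\}$. It has no internal directed cycle, and $O^c_v$ is a cyclic interval of $E_v$. The orientations $O^c$ and $O^{c+1}$ differ on a single directed path, which visits $v$ at most once.

Suppose that $2\le h_v\le m_v-2$. Then $O_v^{c+1}$ either equals $O_v^c$ or is obtained from it by a shift by one position. If at most two intervals occurred, some edge $e$ would enter $v$ in every $O^c$. Let $x_e$ tend to $0$ or $\infty$ so as to retain the orientations with this direction of $e$. Then $x$ leaves every compact subset of $\TT$. But $A(xV^0)$ tends to a point with all cyclically consecutive minors positive, which lies in $\GP(k,n)$ by (A1). This is impossible for a homeomorphism.

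So three consecutive intervals occur. Relabel the legs so that the middle one belongs to $O=O^1$, and number $E_v$ cyclically so that $O_v=\{1,\dots,h_v\}$. By the first part of Lemma~\ref{lem:trees} and uniqueness, each $O^c$ equals $O_F$ for a flow $F$ in $H$. The two shifted intervals therefore force the turns $(1,h_v+1)$ and $(h_v,m_v)$ into $T_v$. They cross, since $1<h_v<h_v+1<m_v$. This is a contradiction.
\end{proof}

\subsection{Planarity}

A \textbf{cross} is a pair of vertex-disjoint directed paths from $s_i$ to $t_j$ and from $s_{i'}$ to $t_{j'}$, with $i<i'$ and $j>j'$. The next lemma is Seymour's extension \cite{Se} of Thomassen's theorem \cite{Th}. We recall Seymour's argument, which also gives the assertion on incoming edges.

\begin{lemma}\label{lem:seymour}
Let $Q$ be an acyclic digraph with distinct terminals $s_1,\dots,s_k$, which have no incoming edges, and $t_1,\dots,t_l$, which have no outgoing edges. Suppose that each other vertex has at least two in-neighbours and two out-neighbours, and that there is no cross. Then $Q$ can be drawn in a disk with $s_1,\dots,s_k,t_l,\dots,t_1$ in order on the boundary and with the incoming edges consecutive at each vertex.
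\end{lemma}

\begin{proof}
Any two distinct non-sources are joined to the sinks by disjoint paths. To see this, take a topological order with the sinks last, and repeatedly advance the earlier of the two vertices while avoiding the other.

If all vertices are terminals, draw the edges as chords. Otherwise choose a non-terminal $u$ whose in-neighbours are all sources, and let $s_i$ and $s_j$ be the extreme ones. A source between them has no out-neighbour $u'\ne u$, since disjoint paths from $u$ and $u'$ would give a cross. Delete these intermediate sources and the edges entering $u$, and make $u$ a source between $s_i$ and $s_j$. No cross appears, because a path from $u$ extends backwards to one of $s_i,s_j$ not used by the other path. Draw the smaller digraph by induction, and restore the deleted part next to $u$.
\end{proof}

\textbf{End of the proof of Theorem~\ref{thm:2}.} Let the legs end at separate boundary points. With the orientation $O$, the graph $G$ has no cross. Indeed, each of its two paths would have positive weight by (\ref{eq:positive}). Their union would then be a flow without crossing turns and with negative weight.

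Pass to $\overline G$. As in the proof of Theorem~\ref{thm:3}, this does not change the map $\TT\to S$. Each contracted edge is the only edge entering its head or the only edge leaving its tail. Directed paths and cycles lift through such contractions, so $\overline G$ is acyclic and has no cross. It has no parallel edges either. The weights of two parallel edges between a white and a black vertex would enter (\ref{eq:plucker}) only through one linear combination, contrary to injectivity.

Now contract in $\overline G$ the unique edge entering each white vertex and the unique edge leaving each black vertex. These edges form a matching. Each non-terminal of the resulting digraph comes from a black and a white vertex, both of valency at least three. So Lemma~\ref{lem:seymour} applies. Since incoming edges are consecutive, the contractions can be undone in the drawing. Thus $\overline G$ is planar, with the legs in the given order.

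Finally, return to the original graph and cell. The added bridges join vertices of different colours, so they survive in the drawing. Delete them, erase the bivalent vertices, and contract edges between vertices of the same colour. This gives a drawing of the contracted graph of the original curve. It has no internal leaves and has $g+1=\dim S+1$ faces. Its source sets are the indices of the non-zero Pl\"ucker coordinates on $S$. By (A2) it is a reduced plabic graph for $S$. Together with Lemma~\ref{lem:colours}, this completes the proof. \qed

\appendix
\section{Totally non-negative Grassmannians and plabic graphs}

A positroid cell is a non-empty subset of $\GN(k,n)$ on which a specified set of Pl\"ucker coordinates is positive and the others vanish. It is irreducible if no index belongs to all, or to none, of the sets $I$ with $\Delta_I>0$. A plabic graph is a planar graph in the disk with black and white internal vertices and $n$ legs. We use the following known results.

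\begin{enumerate}
\item[(A1)] Each positroid cell is a manifold homeomorphic to a Euclidean space. A point of $\GN(k,n)$ whose $n$ cyclically consecutive minors are positive is totally positive. Moving the first column to the end and multiplying it by $(-1)^{k-1}$ preserves $\GN(k,n)$ and $\GP(k,n)$. See \cite{Po}.

\item[(A2)] Let $G$ be a perfectly orientable plabic graph with $g+1$ faces, without internal leaves, and with every vertex connected to the boundary. The map $x\mapsto[\sum_{I(O)=I}x^O]_I$ sends $\TT$ onto a positroid cell $S$. The graph is reduced if and only if $g=\dim S$, and in this case the map is bijective. Each irreducible cell has a reduced graph of this kind in which, with the boundary viewed as one vertex, every edge lies on a cycle; its Le-graph is an example. See \cite[Sections 12 and 16]{Po}, and \cite{Ta,PSW} for this form of the map.

\item[(A3)] If $S\ne\GP(k,n)$, there is $i\in\ZZ/n$ with the following property. Adding $t$ times column $i$ to column $i+1$, with the extra sign $(-1)^{k-1}$ if $i=n$, gives a bijection from $S\times\RR_{>0}$ onto a positroid cell. One takes for $i$ a descent of the bounded affine permutation of $S$. See \cite[Section 7]{Lam}.

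\item[(A4)] Write a point of $\GP(h,m)$ as $\xi_b=\sum_{a\in I}M(a,b)\xi_a$, $b\notin I$, for any $h$-subset $I$, and place the indices on a circle. In each minor of $M$, the term belonging to a bijection $\pi$ has the sign of the minor times $(-1)^{c}$, where $c$ is the number of crossing pairs among the chords $(a,\pi(a))$. See \cite[Section 5]{Po}.

\item[(A5)] If $A\in\GN(k,n)$ and $y\in A^\perp$, then the sequence $(-1)^jy_j$, with zeros ignored, changes sign at most $n-k-1$ times. This is the Gantmacher--Krein theorem applied to the alternating orthogonal complement; see \cite{Ka}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abenda, Kasteleyn theorem, geometric signatures and KP-II divisors on planar bipartite networks in the disk, Math. Phys. Anal. Geom. 24 (2021).

\bibitem{AG3} S. Abenda, P.G. Grinevich, Reducible M-curves for Le-networks in the totally-nonnegative Grassmannian and KP-II multiline solitons, Selecta Math. 25 (2019).

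\bibitem{AG4} S. Abenda, P.G. Grinevich, Real regular KP divisors on M-curves and totally non-negative Grassmannians, Lett. Math. Phys. 112 (2022).

\bibitem{AG} S. Abenda, P.G. Grinevich, Parametrization of positroid cells by Dubrovin-Natanzon Cartier divisors on maximal Mumford curves, arXiv:2508.08426.

\bibitem{DN} B.A. Dubrovin, S.M. Natanzon, Real theta-function solutions of the Kadomtsev--Petviashvili equation, Math. USSR-Izv. 32 (1989).

\bibitem{FR} A. Fink, F. Rinc\'on, Stiefel tropical linear spaces, J. Combin. Theory Ser. A 135 (2015).

\bibitem{Ka} S.N. Karp, Sign variation, the Grassmannian, and total positivity, J. Combin. Theory Ser. A 145 (2017).

\bibitem{KW} Y. Kodama, L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, Adv. Math. 244 (2013).

\bibitem{Lam} T. Lam, Totally nonnegative Grassmannian and Grassmann polytopes, in Current Developments in Mathematics 2014, International Press, 2016; arXiv:1506.00603.

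\bibitem{LPST} A. Lisitsyn, E. Pratt, M. Sherman-Bennett, J. Trnka, A mathematical perspective on nonplanar on-shell forms, arXiv:2610.10041.

\bibitem{Mal} T.M. Malanyuk, A class of exact solutions of the Kadomtsev--Petviashvili equation, Russian Math. Surveys 46 (1991).

\bibitem{Po} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{Po2} A. Postnikov, Positive Grassmannian and polyhedral subdivisions, Proc. ICM 2018; arXiv:1806.05307.

\bibitem{PSW} A. Postnikov, D. Speyer, L. Williams, Matching polytopes, toric geometry, and the totally non-negative Grassmannian, J. Algebraic Combin. 30 (2009).

\bibitem{Se} P. Seymour, Thomassen's theorem on the two-linkage problem in acyclic digraphs: a shorter proof, arXiv:2409.09758.

\bibitem{Ta} K. Talaska, A formula for Pl\"ucker coordinates associated with a planar network, Int. Math. Res. Not. (2008).

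\bibitem{Te} J. Tevelev, Scattering amplitudes of stable curves, arXiv:2007.03831.

\bibitem{Th} C. Thomassen, The 2-linkage problem for acyclic digraphs, Discrete Math. 55 (1985).

\end{thebibliography}

\end{document}
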